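\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title[Weighted Poincar\'e inequalities by integration by parts]
{A short proof of a weighted Poincar\'e inequality for log-concave distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weighted Poincar\'e inequality of Cordero-Erausquin and Gozlan for recentered log-concave random vectors. The test function is written as the divergence of an explicit triangular vector field, which is then estimated by integration by parts. No transport inequality is needed. The constant obtained is $5$, and the best constant is at least $4$.
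\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_1,\ldots,X_n)$ be a random vector in $\R^n$ with a log-concave density, that is, a density $\rho=e^{-V}$ with $V:\R^n\to\R\cup\{+\infty\}$ convex. Such a vector has moments of all orders. We write $\E_i$ and $\Var_i$ for the conditional expectation and variance given $X_1,\ldots,X_i$, so that $\E_0=\E$, and we set
\[
m_i=\E_{i-1}[X_i],\qquad \sigma_i^2=\Var_{i-1}(X_i),\qquad \overline X_i=X_i-m_i .
\]
We regard $m_i$ and $\sigma_i$ as Borel functions of $x_1,\ldots,x_{i-1}$, equal to $0$ where they are undefined. Then $\overline X=R(X)$, with $R_i(x)=x_i-m_i(x_1,\ldots,x_{i-1})$.

The map $R$ is a composition of $n$ shears, so it preserves Lebesgue measure and $\overline X$ has a density. Moreover $(\overline X_1,\ldots,\overline X_{i-1})$ and $(X_1,\ldots,X_{i-1})$ are Borel functions of each other, whence
\[
\E\big[\overline X_i^2\,\big|\,\overline X_1,\ldots,\overline X_{i-1}\big]=\sigma_i^2 .
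\]

Our purpose is to give a simple proof of the following result, which Cordero-Erausquin and Gozlan \cite[Theorem 1.1]{CEG17} established with a larger numerical constant.

\begin{thm}\label{main}
Let $X$ be a random vector with a log-concave density on $\R^n$. For every locally Lipschitz $f:\R^n\to\R$ such that $\E[f(\overline X)^2]<\infty$,
\begin{equation}\label{eq:main}
\Var\big(f(\overline X)\big)\leq 5\sum_{i=1}^n\E\Big[\E\big[\overline X_i^2\,\big|\,\overline X_1,\ldots,\overline X_{i-1}\big]\,\partial_if(\overline X)^2\Big].
\end{equation}
In particular, if $\E_{i-1}[X_i]=0$ for all $i$, then
\[
\Var(f(X))\leq 5\sum_{i=1}^n\E\big[\E_{i-1}[X_i^2]\,\partial_if(X)^2\big].
\]
\end{thm}

\begin{rem}
The constant cannot be smaller than $4$. To see this, take $n=1$, $X$ standard exponential and $f(x)=e^{cx}$, and let $c\uparrow 1/2$. The proof in \cite{CEG17} gives $(4\sqrt3+1)^2\approx 63$.
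\end{rem}

Inequalities of this type were first obtained under symmetry assumptions, by Klartag \cite{Kla13} and by Barthe and Cordero-Erausquin \cite{BCE13}. They were motivated by the variance conjecture and the Kannan--Lov\'asz--Simonovits conjecture, which have since been settled; see \cite{BKL26,BK26} and the references there. These advances are not used here. Nor do they apply directly to \eqref{eq:main}, since $\overline X$ need not be log-concave and the weights $\sigma_i^2$ are random.

\smallskip
The proof in \cite{CEG17} has two stages. The first is a transport-entropy inequality with a position-dependent cost. It rests on the change of variables formula for the Knothe map and on an Orlicz-type consequence of Cheeger's inequality. The second is a linearization, which requires an estimate for a Hamilton--Jacobi type sup-convolution and the derivative of the recentering map with respect to the measure.

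We avoid both stages and work with one fixed measure and one vector field. We write the centered test function as $g=u\cdot\nabla V-\operatorname{div}u$, where $u_i$ depends only on $x_1,\ldots,x_i$. Finding $u$ takes one integration per coordinate. Triangularity then does two things: it reduces the quadratic term of Bochner's identity to the sum of squares $\sum(\partial_iu_i)^2$, and it makes this sum insensitive to the recentering.

The argument owes several ideas to earlier work. The field $u$ is the first-order part of the Knothe map used in \cite{CEG17}. The separate treatment of conditional fluctuations and conditional means, the latter by orthogonality of martingale increments, also comes from that paper. The duality scheme is the $L^2$ method of H\"ormander \cite{Hor65}, which was applied with gradient fields in \cite{Kla09,Kla13,BCE13}. Bochner's identity for non-gradient fields is classical (see \cite{LM26} for a recent use), and so is the coordinate-by-coordinate solution of a divergence equation on a cube (compare \cite{Mos65}). We do not recover the transport-entropy inequality of \cite{CEG17}, which has its own interest.

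\smallskip
Section \ref{sec:fields} recalls two classical facts and constructs the vector field. Section \ref{sec:proof} proves Theorem \ref{main}. These two sections alone give the theorem with $13$ in place of $5$. Section \ref{sec:line} proves the sharp one-dimensional inequality, and serves only to lower $13$ to $5$.

\section{Some background, and a lemma on triangular vector fields}\label{sec:fields}

We use two facts about log-concavity. The first is Pr\'ekopa's theorem \cite{Pre73}: marginals, and hence convolutions, of log-concave densities are log-concave. The second is the Poincar\'e inequality on the line. There is a numerical constant $\kappa$ such that, for every smooth positive log-concave probability density $p$ on a compact interval, with variance $\sigma^2$, and every smooth function $h$,
\begin{equation}\label{eq:1D}
\Var_p(h)\leq\kappa\,\sigma^2\int (h')^2\,p .
\end{equation}
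Bobkov \cite[Corollary 4.3]{Bob99} proved this with $\kappa=12$. Proposition \ref{prop:line} below gives $\kappa=4$.

\smallskip
Call a probability density \emph{regular} if it equals $e^{-V}$ on a cube $Q=[-L,L]^n$ and $0$ outside, with $V$ convex and smooth on $Q$. Here smooth means $\mathcal C^\infty$ up to the boundary. For the rest of this section $X$ has a regular density $\rho$, and functions on $Q$ are identified with random variables by evaluation at $X$. Put
\[
\delta_ih=h\,\partial_iV-\partial_ih=-\rho^{-1}\partial_i(\rho h),\qquad \delta u=\sum_{i=1}^n\delta_iu_i .
\]
For smooth $\phi$ and $h$, integration by parts gives
\begin{equation}\label{eq:ibp1}
\E[\phi\,\delta_ih]=\E[h\,\partial_i\phi]\qquad\text{whenever $\phi h=0$ on the faces $x_i=\pm L$.}
\end{equation}
A smooth field $u:Q\to\R^n$ is \emph{triangular} if each $u_i$ depends only on $x_1,\ldots,x_i$ and vanishes on the faces $x_i=\pm L$. For such a field and any smooth $\phi$,
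\begin{equation}\label{eq:ibp}
\E[\phi\,\delta u]=\E[u\cdot\nabla\phi].
\end{equation}

\begin{lem}\label{lem:field}
Let $g$ be smooth on $Q$ with $\E[g]=0$. There is a triangular field $u$ such that $\delta u=g$ and
\begin{equation}\label{eq:bochner}
\sum_{i=1}^n\E\big[(\partial_iu_i)^2\big]\leq\E[g^2].
\end{equation}
\end{lem}

\begin{proof}
We solve $\operatorname{div}(\rho u)=-g\rho$ by induction on $n$; this uses only that $\rho$ is smooth and positive. Write $x=(y,t)$ with $t=x_n$. The induction hypothesis, applied to the marginal density $\int\rho\,dt$ and the function $\E_{n-1}[g]$, provides a triangular field $(u_1,\ldots,u_{n-1})$ in the variable $y$ such that the function
\[
G=g\rho+\sum_{j<n}\partial_j(\rho u_j)\qquad\text{satisfies}\qquad\int_{-L}^LG(y,t)\,dt=0\quad\text{for all }y.
\]
For $n=1$ the sum is empty and this is the assumption $\E[g]=0$. It remains to set
\[
u_n(y,t)=-\frac1{\rho(y,t)}\int_{-L}^tG(y,s)\,ds .
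\]

For the estimate, use \eqref{eq:ibp}, then the identity $\partial_j\delta_iu_i=u_i\,\partial_{ij}V+\delta_i\partial_ju_i$, then \eqref{eq:ibp1}:
\[
\E[g^2]=\sum_{i,j}\E[u_j\,\partial_j\delta_iu_i]
=\sum_{i,j}\E[u_iu_j\,\partial_{ij}V]+\sum_{i,j}\E[\partial_iu_j\,\partial_ju_i].
\]
The last step is legitimate because $u_j\,\partial_ju_i=0$ on the faces $x_i=\pm L$. Indeed $u_i$ vanishes there, and so do its tangential derivatives $\partial_ju_i$, $j\neq i$. On the right-hand side, the first sum is nonnegative by convexity of $V$. In the second only the terms $i=j$ survive, since $\partial_ju_i=0$ for $j>i$.
\end{proof}

\section{The weighted Poincar\'e inequality}\label{sec:proof}

We show that, with $\kappa$ as in \eqref{eq:1D},
\begin{equation}\label{eq:goal}
\Var\big(f(\overline X)\big)\leq(\kappa+1)\sum_{i=1}^n\E\big[\sigma_i^2\,\partial_if(\overline X)^2\big].
\end{equation}
A routine approximation, carried out at the end of the section, reduces this to the smooth case.

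\begin{lem}\label{lem:approx}
If \eqref{eq:goal} holds for all regular densities and all smooth $f$, then it holds under the assumptions of Theorem \ref{main}.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho$ be regular and $f$ smooth. Then $m_i$ and $\sigma_i>0$ are smooth on $Q$. Let $u$ be the field given by Lemma \ref{lem:field} for $g=f\circ R-\E[f\circ R]$, and put
\[
w_i=u\cdot\nabla R_i=u_i-u\cdot\nabla m_i .
\]
By \eqref{eq:ibp}, the chain rule and the Cauchy--Schwarz inequality,
\[
\E[g^2]=\sum_i\E\big[\partial_if(\overline X)\,w_i\big]
\leq\Big(\sum_i\E\big[\sigma_i^2\,\partial_if(\overline X)^2\big]\Big)^{1/2}\Big(\sum_i\E\big[w_i^2/\sigma_i^2\big]\Big)^{1/2}.
\]
So it suffices to prove that
\begin{equation}\label{eq:w}
\sum_i\E\big[w_i^2/\sigma_i^2\big]\leq(\kappa+1)\,\E[g^2].
\end{equation}
We use twice the following consequence of triangularity:
\begin{equation}\label{eq:adapted}
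\text{if $\phi$ depends only on $x_1,\ldots,x_{i-1}$, then so does $u\cdot\nabla\phi$.}
\end{equation}

Taking $\phi=m_i$ shows that $\Var_{i-1}(w_i)=\Var_{i-1}(u_i)$. Given $X_1,\ldots,X_{i-1}$, the variable $u_i$ is a function of $X_i$ alone. The conditional density of $X_i$ is smooth and positive on $[-L,L]$, has variance $\sigma_i^2$, and is log-concave by Pr\'ekopa's theorem. Hence \eqref{eq:1D} gives
\[
\E_{i-1}[w_i^2]\leq\kappa\,\sigma_i^2\,\E_{i-1}\big[(\partial_iu_i)^2\big]+b_i^2,\qquad\text{where } b_i=\E_{i-1}[w_i].
\]
Divide by $\sigma_i^2$, take expectations and sum. By \eqref{eq:bochner},
\[
\sum_i\E\big[w_i^2/\sigma_i^2\big]\leq\kappa\,\E[g^2]+B,\qquad\text{where } B=\sum_i\E\big[b_i^2/\sigma_i^2\big].
\]

To bound $B$, let $c_i=b_i/\sigma_i^2$ and $h=\sum_ic_iR_i$. The $c_iR_i$ are martingale increments, hence orthogonal, so $\E[h^2]=B$. By \eqref{eq:ibp},
\[
\E[gh]=\sum_i\E[c_iw_i]+\sum_i\E[R_i\,u\cdot\nabla c_i]=B .
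\]
Indeed, the first sum is $\sum_i\E[c_ib_i]=B$, and the second vanishes by \eqref{eq:adapted} and $\E_{i-1}[R_i]=0$. Thus $0\leq\E[(g-h)^2]=\E[g^2]-B$, and \eqref{eq:w} follows.

This proves \eqref{eq:goal} in the smooth case, and Lemma \ref{lem:approx} extends it to the general case. With $\kappa=4$ we obtain \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
We use Scheff\'e's lemma in the following form: if $a_k,a\geq0$ satisfy $\liminf a_k\geq a$ a.e.\ and $\limsup\int a_k\leq\int a<\infty$, then $a_k\to a$ in $L^1$. It follows from $|a_k-a|=(a_k-a)+2(a-a_k)_+$ and dominated convergence.

\smallskip
\emph{The density.} Let $\rho$ be any log-concave density, and $\gamma_k$ the centered Gaussian density with covariance $k^{-1}\mathrm{Id}$. Let $\rho_k$ be the normalized restriction of $\rho*\gamma_k$ to $[-k,k]^n$. It is regular, and we denote its conditional means and variances by $m_{i,k}$ and $\sigma_{i,k}^2$. We have $\rho_k\to\rho$ a.e.\ and $\limsup\int|x|^2\rho_k\leq\int|x|^2\rho$, so $(1+|x|^2)\rho_k\to(1+|x|^2)\rho$ in $L^1$.

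By Fubini's theorem, for $r=0,1,2$ the functions $\int x_i^r\rho_k\,dx_i\cdots dx_n$ converge in $L^1(\R^{i-1})$ to the corresponding functions for $\rho$. Along a subsequence they converge a.e., and then $m_{i,k}\to m_i$ and $\sigma_{i,k}\to\sigma_i$ a.e.\ on $\{\rho>0\}$. By Fatou's lemma,
\[
\limsup_k\int\sigma_{i,k}^2\rho_k=\limsup_k\Big(\int x_i^2\rho_k-\int m_{i,k}^2\rho_k\Big)\leq\int x_i^2\rho-\int m_i^2\rho=\int\sigma_i^2\rho .
\]
Hence $\sigma_{i,k}^2\rho_k\to\sigma_i^2\rho$ in $L^1$ as well. If $f\in\mathcal C_c^\infty(\R^n)$, then $f$ and $\nabla f$ are bounded and continuous, so both sides of \eqref{eq:goal} pass to the limit.

\smallskip
\emph{The function.} If $f$ is Lipschitz with compact support, its mollifications and their gradients converge boundedly and a.e.\ to $f$ and $\nabla f$. Since $\overline X$ has a density and $\E[\sigma_i^2]<\infty$, inequality \eqref{eq:goal} holds for $f$.

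Finally, let $f$ be as in Theorem \ref{main}. We may assume that the right-hand side of \eqref{eq:goal} is finite. Put $\theta_M(x)=(M-|x|)_+$ and $f_M=\max(-\theta_M,\min(f,\theta_M))$. This function is Lipschitz with compact support, and it equals $f$ on any given ball once $M$ is large. Moreover $|f_M|\leq|f|$ and $|\partial_if_M|\leq|\partial_if|+1$ a.e. We conclude by dominated convergence.
\end{proof}

\section{The one-dimensional constant}\label{sec:line}

The argument below combines two known ingredients: the concavity of the isoperimetric profile of a log-concave law on the line (see \cite{Bob96}), and the Hardy-type inequality behind the spectral gap $1/4$ of the logistic law (see \cite{BBC13}). We prove both along the way, and claim no priority for the statement.

\begin{prop}\label{prop:line}
Inequality \eqref{eq:1D} holds with $\kappa=4$.
\end{prop}

\begin{proof}
Let $q$ be the quantile function of $p$, and let $s(t)=t(1-t)$. Integrals, norms and variances below refer to Lebesgue measure on $[0,1]$. We first show that
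\begin{equation}\label{eq:logistic}
s\,q'\leq\sigma .
\end{equation}
The function $I=1/q'=p\circ q$ is concave, because $I'=(\log p)'\circ q$ is nonincreasing. Fix $t_0\in(0,1)$. The tangent $\ell$ to $I$ at $t_0$ satisfies $\ell\geq I>0$, so $\ell(t)=\alpha^2(1-t)+\beta^2t$ with $\alpha,\beta>0$. Let $r$ be a primitive of $1/\ell$. Since $0<r'\leq q'$,
\[
\sigma^2=\tfrac12\iint\big(q(t)-q(\tau)\big)^2\,dt\,d\tau\geq\Var(r).
\]
If $\alpha\neq\beta$, we may take $r=(\log\ell)/(\beta^2-\alpha^2)$. Direct integration and the inequality $\alpha\beta\log^2(\beta/\alpha)\leq(\beta-\alpha)^2$ between the geometric and logarithmic means give
\[
\Var(\log\ell)=1-\frac{4\alpha^2\beta^2\log^2(\beta/\alpha)}{(\beta^2-\alpha^2)^2}\geq1-\frac{4\alpha\beta}{(\alpha+\beta)^2}=\frac{(\beta-\alpha)^2}{(\alpha+\beta)^2}.
\]
So $\Var(r)\geq(\alpha+\beta)^{-4}$. This also holds if $\alpha=\beta$, when $\Var(r)=1/(12\alpha^4)$. By the Cauchy--Schwarz inequality,
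\[
\frac1{s(t_0)q'(t_0)}=\frac{\alpha^2}{t_0}+\frac{\beta^2}{1-t_0}\geq(\alpha+\beta)^2\geq\frac1\sigma,
\]
which is \eqref{eq:logistic}.

Now let $h$ be smooth with mean zero under $p$. Put $H=h\circ q$ and $U(t)=\int_t^1H$, so that $U(0)=U(1)=0$ and $U=O(s)$. The function $\psi=s'/(2s)$ satisfies $\psi'+\psi^2=-1/(4s^2)$, and $\psi U^2$ tends to $0$ at both endpoints. Integrating by parts,
\[
0\leq\int(U'-\psi U)^2=\|H\|_2^2-\tfrac14\|U/s\|_2^2 .
\]
Together with \eqref{eq:logistic}, this yields
\[
\|H\|_2^2=\int UH'=\int\frac Us\,(sq')\,(h'\circ q)\leq2\sigma\,\|H\|_2\,\|h'\circ q\|_2 .
\]
Since $q$ maps Lebesgue measure to the law with density $p$, this is \eqref{eq:1D} with $\kappa=4$.
\end{proof}

\end{document}
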